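\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\IK}{\mathsf{IK}}
\newcommand{\IKf}{\mathsf{IK4}}
\newcommand{\ISf}{\mathsf{IS4}}
\newcommand{\KC}{\mathsf{KC}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\BW}{\mathsf{BW}}
\newcommand{\BB}{\mathsf{T}}
\newcommand{\imp}{\supset}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\fS}{\mathfrak S}
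\newcommand{\up}{\mathord\uparrow}
\newcommand{\down}{\mathord\downarrow}

\title{Deciding intuitionistic modal logic IS4 (and IK4)\\ over intermediate logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

In this paper, we strengthen the theorem of Girlando, Kuznets, Marin and Stra\ss burger~\cite{GKMS} that $\ISf$ and $\IKf$ are decidable and have the finite model property, and we extend it from intuitionistic propositional logic $\IPC$ to other propositional bases. Let $\Lambda$ be $\ISf$ or $\IKf$, and let $L$ be an intermediate logic.

\begin{enumerate}
\item From any finite list $\Sigma$ of modal formulas one can compute a single \emph{propositional} formula $\theta$ such that, for all propositional $\chi$,
\[
\chi(\Sigma)\in\Lambda\quad\text{iff}\quad\theta\imp\chi\in\IPC
\]
(Theorem~\ref{thm:pres}). We call $\theta$ a \emph{presentation} of $\Sigma$. Decidability is the case of a list with one entry. It also follows that $\Lambda$ is decidable in polynomial space once the modal subformulas are fixed.

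\item The logic $\Lambda+L$ has presentations if and only if $L$ is \emph{locally principal}, meaning that for each $n$ its theorems in $n$ atoms follow, without substitution, from one of them. For every such $L$, the logic $\Lambda+L$ has the finite model property, and it is decidable if $L$ is finitely axiomatisable (Theorem~\ref{thm:transfer}). This covers continuum many bases, among them $\IPC$, the logic $\KC$ of weak excluded middle, Scott's logic, and all locally tabular logics.

\item One would hope that it is enough for $L$ itself to be decidable and have the finite model property. This is false. Both properties fail for $\Lambda+L$ when $L$ is the Kreisel--Putnam logic, a Gabbay--de Jongh logic of bounded branching, or the logic of width at most $n$ for large $n$ (Theorem~\ref{thm:neg}).

\item For axioms in one atom we find the exact boundary. Five bases give decidability and the finite model property, and all others give neither (Theorem~\ref{thm:one}).
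\end{enumerate}

The work~\cite{GKMS} corrects the conference paper~\cite{LICS}. Piazza~\cite{Piazza} has another proof that $\IKf$ is decidable, and Fern\'andez-Duque~\cite{FD} has another proof of its finite model property. These proofs rely on Kruskal's theorem, as did earlier work on expanding products~\cite{GKWZ}. We use the finite model property of $\Lambda$ as an input and do not reprove it. The closest result on other bases is due to Balbiani, Di\'eguez, Fern\'andez-Duque and McLean~\cite{BDFM}, who treat $\ISf$ over G\"odel--Dummett logic. That base is locally tabular, and we reuse their quotient construction.

\bigskip
\textbf{Organisation.}
Section~\ref{sec:prelim} fixes the notation and states the results that we cite. In Section~\ref{sec:pres} we construct presentations, and in Section~\ref{sec:transfer} we pass to locally principal bases. Section~\ref{sec:undec} gives a general criterion for undecidability. Section~\ref{sec:one} combines the two sides for axioms in one atom.

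\section{Preliminaries}\label{sec:prelim}

\subsection{What is $\ISf$ over an intermediate logic?}

Formulas are built from atoms with $\bot,\wedge,\vee,\imp,\Box,\Diamond$, and $\neg A$ abbreviates $A\imp\bot$. A formula is \defn{propositional} if it has no modality. We write $\varphi\vdash\psi$ for $\varphi\imp\psi\in\IPC$. An \defn{intermediate logic} is a consistent set of propositional formulas that contains $\IPC$ and is closed under substitution and modus ponens. We refer to~\cite{CZ} for standard facts about these logics.

A \defn{modal logic} is a set of formulas that is closed under substitution, modus ponens and necessitation, and contains $\IPC$ and
\begin{gather*}
\Box(p\imp q)\imp(\Box p\imp\Box q),\qquad
\Box(p\imp q)\imp(\Diamond p\imp\Diamond q),\qquad \neg\Diamond\bot,\\
\Diamond(p\vee q)\imp\Diamond p\vee\Diamond q,\qquad
(\Diamond p\imp\Box q)\imp\Box(p\imp q).
\end{gather*}
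The least one is $\IK$. Adding $\Box p\imp\Box\Box p$ and $\Diamond\Diamond p\imp\Diamond p$ gives $\IKf$, and further adding $\Box p\imp p$ and $p\imp\Diamond p$ gives $\ISf$. We write $\Lambda+L$ for the least modal logic containing $\Lambda$ and $L$.

A \defn{frame} $(W,R,\le)$ consists of a preorder $\le$ and a relation $R$ on $W$ such that
\begin{enumerate}[noitemsep]
\item[$(\mathsf{fc})$] if $xRy$ and $x\le x'$, then $x'Ry'$ for some $y'\ge y$;
\item[$(\mathsf{bc})$] if $xRy$ and $y\le y'$, then $x'Ry'$ for some $x'\ge x$.
\end{enumerate}
A \defn{model} interprets the atoms by $\le$-upsets. The propositional connectives have their usual Kripke semantics for $\le$. We have $x\Vdash\Diamond A$ iff $y\Vdash A$ for some $y$ with $xRy$, and $x\Vdash\Box A$ iff $y\Vdash A$ whenever $x\le x'Ry$. Every formula defines an upset. Hence a frame validates $\IK+L$ as soon as $(W,\le)$ validates $L$. A modal logic has the \defn{finite model property} if each non-theorem fails on a finite frame that validates the logic.

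Every modal logic has a \defn{canonical model}. Its worlds are the prime theories of the logic, ordered by inclusion, and $x\Vdash A$ iff $A\in x$ \cite{FS,Simpson}.

From now on, $\Lambda$ is $\IKf$ or $\ISf$. A \defn{$\Lambda$-frame} is a frame in which $R$ is transitive and, for $\ISf$, also reflexive.

\begin{theorem}[\cite{GKMS}]\label{thm:source}
$\Lambda$ is decidable. Its theorems are valid on all $\Lambda$-frames, and every other formula fails on a finite $\Lambda$-frame.
\end{theorem}

\begin{definition}[Presentation]
Let $\Sigma=(A_1,\dots,A_n)$ be a list of formulas. For propositional $\chi(p_1,\dots,p_n)$, write $\chi(\Sigma)$ for $\chi(A_1,\dots,A_n)$. A \defn{presentation} of $\Sigma$ in a logic is a propositional formula $\theta(p_1,\dots,p_n)$ such that, for all such $\chi$, the formula $\chi(\Sigma)$ is a theorem iff $\theta\vdash\chi$.

A modal logic \defn{has presentations} if every finite list has one. An intermediate logic is \defn{locally principal} if, for every $n$, the list $(p_1,\dots,p_n)$ has a presentation $\lambda_n$ in it.
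\end{definition}

Algebraically, having presentations means that every finitely generated Heyting subalgebra of the Lindenbaum algebra is finitely presented. This is a relative form of coherence~\cite{KM}. Local principality is a relaxation of the simple substitution property of Hosoi and Sasaki~\cite{HS}.

\subsection{Why is changing the base difficult?}

Many intermediate logics get their finite models by selecting worlds. Conditions $(\mathsf{fc})$ and $(\mathsf{bc})$ say that $R$ is a bisimulation of $(W,\le)$ with itself, and selection destroys this. One can instead apply Theorem~\ref{thm:source} with some instances of $L$ as hypotheses. But the finite model obtained in this way has new upsets, which may refute other instances. Local principality is what breaks this circle.

Without it there is a real obstacle. An axiom such as bounded width can leave so little room above an $R$-successor of $x$ that two separate regions above $x$ must be matched with one and the same region. A single modal formula can then compare the entire propositional theories of the two regions. Section~\ref{sec:undec} uses such comparisons to run a machine.

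\subsection{Propositional tools}

Bisimulations always refer to $\le$. Between models they must also respect the atoms in use, so they preserve propositional formulas. A \defn{p-morphism} is a map $\pi$ with $\pi[\up x]=\up\pi(x)$ for all $x$, where $\up x=\{y\mid x\le y\}$. The notation $\down x$ is dual.

Call a condition on a world \defn{simple} if it is a Boolean combination of statements ``$\xi$ holds here''. Over a finite set of atoms, the condition ``in some world above, the true atoms are exactly those in $P$'' is simple: it says that $\bigwedge_{p\in P}p\imp\bigvee_{p\notin P}p$ fails.

\begin{lemma}\label{lem:simple}
For every simple condition there is a propositional combination of the formulas $\xi$ in it that holds at $x$ iff all $y\ge x$ meet the condition.
\end{lemma}

\begin{proof}
Put the condition in conjunctive normal form and read each clause as an implication from a conjunction to a disjunction.
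\end{proof}

\begin{theorem}[Pitts~\cite{Pitts}]\label{thm:pitts}
From a propositional $\psi(\bar p,\bar q)$ one can compute propositional formulas $\exists\bar q\,\psi$ and $\forall\bar q\,\psi$ in $\bar p$ such that, for all propositional $\chi$ without $\bar q$, we have $\psi\vdash\chi$ iff $\exists\bar q\,\psi\vdash\chi$, and $\chi\vdash\psi$ iff $\chi\vdash\forall\bar q\,\psi$.
\end{theorem}

Applying $\exists$ to a presentation of a list gives a presentation of any sublist. So it is enough to present lists that are closed under subformulas.

\section{Eliminating the Modalities}\label{sec:pres}

Fix a finite $\Sigma$ closed under subformulas, and atoms $\bar p=(p_A)_{A\in\Sigma}$. The \defn{type} of a world is the set of formulas of $\Sigma$ that hold there.

A \defn{$\Sigma$-poset} is a finite poset with a monotone map $t$ to subsets of $\Sigma$. We read it as a propositional model in which $p_A$ holds at $u$ iff $A\in t(u)$. A world of a $\Lambda$-model \defn{realises} a point $u$ if the two are bisimilar when $p_A$ is read as $A$. The realisable points of a $\Sigma$-poset form an upset. Every world of a finite model realises a point, as one sees by collapsing $\le$-clusters. So Theorem~\ref{thm:source} gives
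\begin{equation}\label{eq:real}
\chi(\Sigma)\in\Lambda\quad\text{iff}\quad\chi\text{ holds at all realisable points of all $\Sigma$-posets.}
\end{equation}
We will show that realisability can be checked with finitely many states.

\subsection{Layers}

The following is an infinite, tree-shaped version of the layers and liftings of~\cite{GKMS}. All trees are rooted, and every node has finitely many ancestors.

\begin{definition}[Layer]
A \defn{layer at} a world $x$ of a $\Lambda$-model is a countable tree $T$ with labels $T(y)\subseteq\Sigma$ such that
\begin{itemize}[noitemsep]
\item some map $\pi$ from nodes to worlds sends the root to $x$, sends edges to $R$-edges, and sends each node $y$ to a world of type $T(y)$;
\item if $\Diamond A\in T(y)$, then $A\in T(z)$ for some child $z$ of $y$.
\end{itemize}
A \defn{morphism} $f\colon T\to T'$ is a map that preserves the root and the proper descendant relation and satisfies $T(y)\subseteq T'(fy)$.
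\end{definition}

Every world has a layer. We identify isomorphic layers, so that layers form a set.

\begin{definition}[Defect]
A \defn{defect} of $T$ is a node $y$ with a formula $A\imp B$ or $\Box A$ in $\Sigma\setminus T(y)$. It is \defn{repaired in} $T'$ if there is a morphism $f\colon T\to T'$ such that, respectively, $A\in T'(fy)$ and $B\notin T'(fy)$, or $A\notin T'(z)$ for some child $z$ of $fy$. It is repaired in a set of layers if it is repaired in some member.
\end{definition}

\begin{definition}[Coherent assignment]
An assignment of a set of layers $\cG(u)$ to each point $u$ of a $\Sigma$-poset is \defn{coherent} if, for all $T\in\cG(u)$,
\begin{enumerate}[(C1),noitemsep]
\item the root of $T$ has label $t(u)$;
\item for every $v\ge u$, there is a morphism from $T$ to a member of $\cG(v)$;
\item every defect of $T$ is repaired in $\bigcup_{v\ge u}\cG(v)$.
\end{enumerate}
We write $\cL(u)$ for the set of all layers at all worlds, in all $\Lambda$-models, that realise $u$.
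\end{definition}

\begin{lemma}\label{lem:largest}
On every $\Sigma$-poset, $\cL$ is the largest coherent assignment.
\end{lemma}

\begin{proof}
Let $T$ be a layer at a world $x$ realising $u$, with map $\pi$. Suppose that $\pi(y)\le w$. Working outwards from $y$, with $(\mathsf{fc})$ for children and $(\mathsf{bc})$ for parents, we get a map $\pi'\ge\pi$ that sends edges to $R$-edges and has $\pi'(y)=w$. Relabel $T$ according to $\pi'$. Optionally add a child of $y$ for a chosen $R$-successor of $w$. Then recursively add children that witness the diamonds. The result is a layer $T'$ at some $x'\ge x$, the inclusion $T\to T'$ is a morphism, and $x'$ realises some $v\ge u$.

For (C2), let $y$ be the root and let $w$ realise the given $v$. For (C3), let $w$, and in the case of $\Box$ the chosen successor, witness the failure of the formula at $\pi(y)$. Condition (C1) is clear. So $\cL$ is coherent.

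Now let $\cG$ be coherent. Take as worlds the triples $(u,T,y)$ with $T\in\cG(u)$ and $y\in T$. Put $(u,T,y)\le(u',T',y')$ if $u\le u'$ and some morphism $T\to T'$ sends $y$ to $y'$. Put $(u,T,y)R(u,T,z)$ if $z$ is a proper descendant of $y$ or, for $\ISf$, if $z=y$. Morphisms are total and preserve descendants, so $(\mathsf{fc})$ and $(\mathsf{bc})$ hold. Let an atom hold at $(u,T,y)$ iff it belongs to $T(y)$.

By induction, a formula of $\Sigma$ holds at $(u,T,y)$ iff it belongs to $T(y)$. For $\bot,\wedge,\vee$ this is because labels are types. An implication or a box in a label is preserved by morphisms, and it is obeyed within each layer because $\pi$ maps that layer to a $\Lambda$-model. One that is missing from a label fails by (C3). A diamond in a label has a witness by definition, and a missing one has none, again because of $\pi$.

By (C1) and (C2), relating each root world $(u,T,\mathrm{root})$ to $u$ is a bisimulation. As $T$ is a layer at that world, $T\in\cL(u)$.
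\end{proof}

\begin{lemma}\label{lem:wqo}
For every sequence $T_0,T_1,\dots$ of layers there are $i<j$ and a morphism $T_i\to T_j$.
\end{lemma}

\begin{proof}
We use Laver's labelled form of Nash-Williams's tree theorem~\cite{Laver}: in every infinite sequence of trees of height at most $\omega$, labelled by a finite poset, some tree has an injective, meet-preserving map to a later one that does not decrease labels. Take the root labels from a disjoint copy of the poset of subsets of $\Sigma$. The map then preserves the root, so it is a morphism.
\end{proof}

\subsection{Bounding the Number of States}

Let $\cE(u)$ be the set of layers with a morphism to a member of $\cL(u)$, and let $\cX(u)=\bigcup_{v\ge u}\cL(v)$. If $u\le v$, then $\cE(u)\subseteq\cE(v)$ by (C2). For realisable $u$, the set $\cE(u)$ determines $t(u)$, which is its largest root label.

For $t\subseteq\Sigma$ and sets of layers $\cE,\cX$, let $\Gamma(t,\cE,\cX)$ be the largest set $\cG\subseteq\cE$ of layers with root label $t$ all of whose defects are repaired in $\cG\cup\cX$. It exists because such sets are closed under unions.

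\begin{lemma}\label{lem:rec}
Let $u$ be a realisable point.
\begin{enumerate}[(a)]
\item $\cL(u)=\Gamma\bigl(t(u),\bigcap_{v>u}\cE(v),\bigcup_{v>u}\cL(v)\bigr)$, where an empty intersection is the set of all layers.
\item $\cL(u)=\Gamma(t(u),\cE(u),\cX)$ whenever $\bigcup\{\cL(v)\mid v>u,\ \cE(v)\ne\cE(u)\}\subseteq\cX\subseteq\cX(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inclusion $\subseteq$ holds because $\cL$ is coherent. For the converse, assign the right-hand side to $u$, assign $\cL(v)$ to each $v>u$, and assign $\emptyset$ to all other points. This is coherent, so Lemma~\ref{lem:largest} applies.

(b) Let $\cG_0$ be the union of the $\cL(v)$ with $v\ge u$ and $\cE(v)=\cE(u)$. Its members lie in $\cE(u)$ and have root label $t(u)$, and their defects are repaired in $\cG_0\cup\cX$. So $\cL(u)\subseteq\cG_0\subseteq\cG$, where $\cG=\Gamma(t(u),\cE(u),\cX)$. It follows that the defects of members of $\cG$ are repaired in $\cG\cup\bigcup_{v>u}\cL(v)$. Also $\cG\subseteq\cE(u)\subseteq\cE(v)$ for all $v>u$. Hence $\cG\subseteq\cL(u)$ by~(a).
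\end{proof}

\begin{lemma}\label{lem:finite}
As $u$ ranges over all realisable points of all $\Sigma$-posets, $\cL(u)$ takes only finitely many values.
\end{lemma}

\begin{proof}
Let the rank of $u$ be the largest $k$ for which there is a chain
\begin{equation}\label{eq:chain}
u=u_k<\dots<u_0\qquad\text{with}\qquad\cE(u_k)\subsetneq\dots\subsetneq\cE(u_0).
\end{equation}
If $v>u$ and $\cE(v)\ne\cE(u)$, then $v$ has smaller rank than $u$.

We first show, by induction on $k$, that $\cL$ takes finitely many values at points $u$ of rank $k$. Choose a maximal $v\ge u$ with $\cE(v)=\cE(u)$. All points strictly above $v$ have rank below $k$. By Lemma~\ref{lem:rec}(a) there are finitely many possibilities for $\cL(v)$, hence for $\cE(u)$. By Lemma~\ref{lem:rec}(b), with the least permitted $\cX$, there are finitely many for $\cL(u)$.

It remains to bound the rank. Let $\mathfrak E_i$ be the finite set of values of $\cE$ at points of rank $i$. In a longest chain~\eqref{eq:chain}, the point $u_i$ has rank $i$. So if ranks were unbounded, K\"onig's lemma would give an infinite sequence $\cE_0\supsetneq\cE_1\supsetneq\cdots$ with $\cE_i\in\mathfrak E_i$. Choose $T_i\in\cE_i\setminus\cE_{i+1}$. By Lemma~\ref{lem:wqo} there is a morphism $T_i\to T_j$ with $i<j$. Then $T_i\in\cE_j\subseteq\cE_{i+1}$, a contradiction.
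\end{proof}

\begin{lemma}\label{lem:exists}
$\Sigma$ has a presentation in $\Lambda$.
\end{lemma}

\begin{proof}
Call $(\cE(u),\cX(u))$ the \emph{colour} of a realisable point $u$. By Lemma~\ref{lem:finite} there are finitely many colours. Order them by $\subseteq$ in the first component and $\supseteq$ in the second. By Lemma~\ref{lem:rec}(b), all points of a colour $\gamma=(\cE_\gamma,\cX_\gamma)$ have the same label $t_\gamma$ and the same nonempty set of layers $\cL_\gamma$.

Call a monotone map $c$ from a $\Sigma$-poset to colours \emph{good} if, for all $u$,
\[
t(u)=t_{c(u)}\qquad\text{and}\qquad\cX_{c(u)}=\bigcup_{v\ge u}\cL_{c(v)}.
\]
If all points are realisable, their actual colours form a good map. Conversely, let $c$ be good. Then $u\mapsto\cL_{c(u)}$ is coherent: the two equations give (C1) and (C3), and monotonicity gives (C2). By Lemma~\ref{lem:largest}, all points are realisable.

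Encode $c$ by new atoms $q_\gamma$, with $q_\gamma$ true at $u$ iff $\gamma\le c(u)$. Whether a finite model over $\bar p,\bar q$ encodes a good map can be checked at each point from its valuation and the set of valuations above it. This is a simple condition. By Lemma~\ref{lem:simple}, these encodings are exactly the finite models of some $\psi(\bar p,\bar q)$. By~\eqref{eq:real} and the finite model property of $\IPC$, we have $\chi(\Sigma)\in\Lambda$ iff $\psi\vdash\chi$. So $\exists\bar q\,\psi$ is a presentation.
\end{proof}

\subsection{The Algorithm}

To recognise a presentation, we use the familiar reading of Pitts's quantifiers as ranging over bisimilar models~\cite{Visser}. Let $\bar p'$ be a copy of $\bar p$. Given $\theta(\bar p)$, put
\[
\kappa=\theta(\bar p')\wedge\bigwedge_{\Box A\in\Sigma}(p_{\Box A}\imp p'_A\wedge p'_{\Box A})\wedge\bigwedge_{\Diamond A\in\Sigma}(p'_A\vee p'_{\Diamond A}\imp p_{\Diamond A}).
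\]

\begin{definition}[Self-supporting formula]
We call $\theta$ \defn{self-supporting} if it implies in $\IPC$ all of the following formulas whose indices lie in $\Sigma$:
\begin{enumerate}[(S1),noitemsep]
\item $\neg p_\bot$, and $p_{A\circ B}\leftrightarrow(p_A\circ p_B)$ for $\circ\in\{\wedge,\vee,\imp\}$;
\item for $\ISf$ only, $p_{\Box A}\imp p_A$ and $p_A\imp p_{\Diamond A}$;
\item $p_{\Diamond A}\imp\exists\bar p'(\kappa\wedge p'_A)$;
\item $\bigl(\forall\bar p'(\kappa\imp p'_A)\bigr)\imp p_{\Box A}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:self}
$\theta$ is a presentation of $\Sigma$ in $\Lambda$ iff $\theta(\Sigma)\in\Lambda$ and $\theta$ is self-supporting.
\end{lemma}

\begin{proof}
Let $\theta$ be a presentation. Then $\theta(\Sigma)\in\Lambda$, and it suffices to show that (S1)--(S4) hold in every $\Lambda$-model when $p_A$ is read as $A$. This is clear for (S1) and (S2). Order the pairs $(x,y)\in R$ coordinatewise, and evaluate $\bar p$ at $x$ and $\bar p'$ at $y$. Both projections are p-morphisms, by $(\mathsf{fc})$ and $(\mathsf{bc})$, and $\kappa$ holds at all pairs. Now (S3) and (S4) follow from $\psi\vdash\exists\bar p'\psi$ and $\forall\bar p'\psi\vdash\psi$.

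Conversely, let $\theta$ be self-supporting with $\theta(\Sigma)\in\Lambda$. Let $W$ be the set of prime $\IPC$-theories in $\bar p$ that contain $\theta$, ordered by inclusion. Put $xR_0y$ if some prime theory $z$ in $\bar p,\bar p'$ contains $\kappa$ and restricts to $x$ on $\bar p$ and to the copy of $y$ on $\bar p'$.

Restriction is a p-morphism. Indeed, let $z$ restrict to $x\subseteq x'$. Then $z$ contains no $\varphi\imp\psi$ in $\bar p$ with $\varphi\in x'$ and $\psi\notin x'$, so some prime extension of $z$ restricts to $x'$. The same holds for $\bar p'$. Thus $R_0$ satisfies $(\mathsf{fc})$ and $(\mathsf{bc})$. So does its transitive closure $R$, which for $\ISf$ we also make reflexive.

Let an atom $a\in\Sigma$ hold at $x$ iff $p_a\in x$. We claim that $x\Vdash A$ iff $p_A\in x$ for all $A\in\Sigma$. The propositional steps of the induction follow from (S1). By $\kappa$ and (S2), if $xRy$, then $p_{\Box A}\in x$ implies $p_A\in y$, and $p_A\in y$ implies $p_{\Diamond A}\in x$. Two cases remain.
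\begin{itemize}
\item Let $p_{\Diamond A}\in x$. By (S3), $x$ contains every consequence in $\bar p$ of $\kappa\wedge p'_A$. Hence some prime theory containing $\kappa\wedge p'_A$ restricts to $x$. This gives $xR_0y$ with $p_A\in y$.
\item Let $p_{\Box A}\notin x$. By (S4), no member of $x$ implies $\kappa\imp p'_A$. Hence some prime theory contains $x$ and $\kappa$ and omits $p'_A$. This gives $x\subseteq x'R_0y$ with $p_A\notin y$.
\end{itemize}
If $\theta\nvdash\chi$, then some $x\in W$ omits $\chi$, and $\chi(\Sigma)$ fails at $x$. If $\theta\vdash\chi$, then $\chi(\Sigma)\in\Lambda$ because $\theta(\Sigma)\in\Lambda$.
\end{proof}

\begin{theorem}\label{thm:pres}
$\ISf$ and $\IKf$ have presentations, and these can be computed from the list.
\end{theorem}

\begin{proof}
The two conditions of Lemma~\ref{lem:self} are decidable by Theorems~\ref{thm:source} and~\ref{thm:pitts}. Enumerate the formulas $\theta$ until one satisfies both. The search terminates by Lemma~\ref{lem:exists}.
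\end{proof}

\begin{corollary}
Fix a finite set $\Delta$ of formulas. Membership in $\Lambda$ is decidable in polynomial space for the formulas, in any number of atoms, whose subformulas of shape $\Box A$ or $\Diamond A$ all lie in $\Delta$.
\end{corollary}

\begin{proof}
Let $\theta$ present the subformula closure $\Sigma$ of $\Delta$. Adding atoms to $\Sigma$ does not affect the conditions of Lemma~\ref{lem:self}. So the problem reduces to deciding $\theta\vdash\chi$ for this fixed $\theta$, and $\IPC$ is decidable in polynomial space.
\end{proof}

\section{Locally Principal Bases}\label{sec:transfer}

\begin{lemma}\label{lem:quot}
Let $L$ be locally principal, let $\Sigma$ be a list of $n$ formulas closed under subformulas, and put $C=\lambda_n(\Sigma)$. For propositional $\chi(p_1,\dots,p_n)$, the following are equivalent:
\begin{enumerate}[(i),noitemsep]
\item $C\wedge\Box C\imp\chi(\Sigma)\in\Lambda$;
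\item $\chi(\Sigma)\in\Lambda+L$;
\item $\chi(\Sigma)$ is valid on all finite $\Lambda$-frames whose order validates $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii). Suppose that (i) fails. By Theorem~\ref{thm:source}, some world of a finite $\Lambda$-model satisfies $C\wedge\Box C$ but not $\chi(\Sigma)$. The worlds satisfying $C\wedge\Box C$ are closed under $\le$ and $R$, so we may assume that $C$ holds everywhere.

We take the bisimulation quotient, as in~\cite{BDFM}. Let $[x]$ be the set of propositional $\xi(p_1,\dots,p_n)$ with $x\Vdash\xi(\Sigma)$, and order these sets by inclusion. The map $x\mapsto[x]$ is a p-morphism. To see this, let $[x]\subseteq[y]$. As the model is finite, there are a strongest $\xi\in[y]$ and a weakest $\xi'\notin[y]$, up to equivalence in the model. Then $\xi\imp\xi'\notin[x]$, and a witness $x'\ge x$ has $[x']=[y]$.

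Consequently the image of $R$ satisfies $(\mathsf{fc})$ and $(\mathsf{bc})$. So does its transitive closure $R'$, and we get a finite $\Lambda$-frame. Along each step of the image of $R$, the boxes in a type are passed forwards and the diamonds backwards. So if $[x]R'[y]$, then $x\Vdash\Box A$ implies $y\Vdash A$ for $\Box A\in\Sigma$, and $y\Vdash A$ implies $x\Vdash\Diamond A$ for $\Diamond A\in\Sigma$. Witnesses are mapped to witnesses. By induction, $x$ and $[x]$ agree on $\Sigma$. Hence they agree on all $\xi(\Sigma)$, and $\chi(\Sigma)$ fails in the quotient.

The quotient is finite and ordered by inclusion of theories, so each of its upsets is defined by some $\xi(\Sigma)$. The value of a formula $\eta\in L$ under any valuation is therefore that of $\eta(\xi_1,\dots,\xi_k)(\Sigma)$ for suitable $\xi_i$. This formula holds everywhere, because $\lambda_n\vdash\eta(\xi_1,\dots,\xi_k)$. So the order validates $L$, and (iii) fails.
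\end{proof}

\begin{theorem}\label{thm:transfer}
Let $\Lambda$ be $\ISf$ or $\IKf$, and let $L$ be an intermediate logic. Then $\Lambda+L$ has presentations iff $L$ is locally principal. In that case $\Lambda+L$ has the finite model property, and it is decidable if $L$ is finitely axiomatisable.
\end{theorem}

\begin{proof}
Erasing the modalities turns theorems of $\Lambda+L$ into theorems of $L$. So a presentation of $(p_1,\dots,p_n)$ in $\Lambda+L$ is also one in $L$.

Conversely, let $L$ be locally principal, and let $\Sigma$ and $C$ be as in Lemma~\ref{lem:quot}. By Theorem~\ref{thm:pres}, the list $(\Sigma,C\wedge\Box C)$ has a presentation $\theta(\bar p,q)$ in $\Lambda$. By the lemma, $\chi(\Sigma)\in\Lambda+L$ iff $\theta\wedge q\vdash\chi$. So $\exists q(\theta\wedge q)$ presents $\Sigma$ in $\Lambda+L$.

The finite model property follows by applying the lemma to the subformulas of a non-theorem. If $L$ is finitely axiomatisable, we decide $\Lambda+L$ by searching in parallel for a proof and for a finite countermodel.
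\end{proof}

Recall that $L$ is \defn{locally tabular} if, for each $n$, there are finitely many formulas in $n$ atoms up to equivalence in $L$. An occurrence of an atom is \defn{positive} if it lies in the antecedents of an even number of implications. Part (b) below extends McKay's argument for essentially negative axioms~\cite{McKay}.

\begin{proposition}\label{prop:ex}
The following intermediate logics are locally principal:
\begin{enumerate}[(a),noitemsep]
\item every locally tabular logic;
\item every logic given by finitely many axioms in which each occurrence of an atom is positive or lies in the scope of a negation;
\item the sum of two locally principal logics.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose representatives for the formulas in $p_1,\dots,p_n$ modulo $L$. Let $\lambda_n$ state that each $p_i$, the formula $\bot$, and each conjunction, disjunction and implication of two representatives is equivalent to its representative. Take $\neg\bot$ to represent the theorems. By induction, $\lambda_n$ makes every formula in these atoms equivalent to its representative.

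A theorem in $p_1,\dots,p_n$ always follows from axiom instances in these atoms, since other atoms can be replaced by $\bot$. This proves (c).

(b) For $\xi(p_1,\dots,p_n)$, put $\xi^\circ=\xi\wedge\bigwedge_i(p_i\vee\neg p_i)$. In $\IPC$ this is equivalent to a disjunction of complete conjunctions of literals, so there are finitely many $\xi^\circ$ up to equivalence. We have $\xi^\circ\vdash\xi$, and the two are classically equivalent. Let $\eta$ be an axiom. By Glivenko's theorem, substituting $\bar\xi^\circ$ or $\bar\xi$ in a negated subformula of $\eta$ gives equivalent formulas. The other occurrences of atoms are positive, so $\eta(\bar\xi^\circ)\vdash\eta(\bar\xi)$. Let $\lambda_n$ be the conjunction of the finitely many $\eta(\bar\xi^\circ)$.
\end{proof}

Part (a) includes G\"odel--Dummett logic and the continuum many logics of finite depth. Part (b) includes $\KC=\IPC+\neg p\vee\neg\neg p$, the logics of bounded top width, Maksimova's logics $\mathsf{ND}_k$, and Scott's logic (see~\cite{CZ} and Section~\ref{sec:one}).

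\section{Undecidability}\label{sec:undec}

\subsection{Bottlenecks}

A \defn{block} is a poset $E$ with a least element $e$, its root, and a different greatest element, its top. We write $E^+$ for $E$ with a new least element $e^+$. The poset $U(E)$ consists of two copies $E_1^+,E_2^+$ of $E^+$ with their tops identified, and a new least element $r$.

\begin{definition}[Bottleneck]
A \defn{bottleneck} for $L$ is a finite rooted poset $F$ that does not validate $L$, together with a non-root point $g$ that has exactly one immediate successor $h$. For a block $E$, the poset $F[E]$ is obtained from $F\setminus\{g\}$ by replacing $h$ with $E^+$: points below (above) $h$ are put below (above) all of $E^+$. We identify the top of $E$ with $h$. The block $E$ \defn{fits} if both $U(E)$ and $F[E]$ validate $L$.
\end{definition}

In this section, a \defn{plain} formula is one built from atoms with $\wedge,\vee,\imp$. It holds wherever all its atoms hold.

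\begin{definition}[System]
A \defn{system} $\fS$ consists of plain formulas $\varphi,\psi$ in atoms $\bar p$, and finitely many pairs $(\sigma,\tau)$ of equally long tuples of plain formulas in $\bar p$.

A \defn{solution} is a set $\Theta$ of plain formulas in $\bar p$, closed under consequence in $\IPC$, such that $\varphi\in\Theta$ and $\psi\notin\Theta$, and $\chi(\sigma)\in\Theta$ implies $\chi(\tau)\in\Theta$ for all pairs $(\sigma,\tau)$ and all plain $\chi$.

The system is \defn{solved on} a block $E$ if there is a valuation on $E$ such that all of $\bar p$ hold at the top, $\varphi$ holds and $\psi$ fails at the root, and the roots of $E^\sigma$ and $E^\tau$ are bisimilar for all pairs $(\sigma,\tau)$. Here $E^\sigma$ is the model on $E$ in which the atom $q_l$ holds wherever $\sigma_l$ does.
\end{definition}

\begin{construction}\label{con:A}
Fix a bottleneck. Let $G$ be $F[E]$ for the two-element block $E$, so that $h$ is replaced by the chain $e^+<e<h$. Let $D$ be the set of points strictly below $g$ in $F$. Consider the following upsets of $G$:
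\[
G'=G\setminus\{\mathrm{root}\},\qquad M=G\setminus D,\qquad S=G\setminus\down e^+,\qquad O=G\setminus\down e.
\]
Take an atom $t_X$ for each upset $X$ of $G$. By Lemma~\ref{lem:simple} there is a propositional formula $\delta$ that holds throughout a model iff there is a p-morphism $\pi$ to $G$ with $w\Vdash t_X\Leftrightarrow\pi(w)\in X$. This is Jankov's diagram of $G$.

Let $\fS$ be a system. Its \defn{tasks} are the tuples $(1,2,\sigma,\tau)$ for its pairs $(\sigma,\tau)$, and the tuple $(2,1,\bar p,\bar p)$. Take new atoms $m_1,m_2,s_1,s_2$, and put $m=m_1\vee m_2$. For each task $\iota=(i,j,\sigma,\tau)$, take a new atom $k_\iota$ and define a substitution on $t_M,t_S,\bar q$ by
\[
t_M^\iota=m,\qquad t_S^\iota=s_i\vee m_j,\qquad q_l^\iota=(s_i\wedge\sigma_l)\vee(m_j\wedge\tau_l).
\]
Let $A_\fS$ be $H\imp m$, where $H$ is the conjunction of
\begin{enumerate}[(H1)]
\item $s_1\imp m_1$,\quad $s_2\imp m_2$,\quad $m_1\wedge m_2\imp\bigwedge\bar p$,\quad $s_1\imp\varphi$,\quad $(s_1\imp\psi)\imp m$;
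\item $a^\iota\imp\Box(k_\iota\imp a)$ and $\Diamond(k_\iota\wedge a)\imp a^\iota$, for all tasks $\iota$ and all $a$ among $t_M,t_S,\bar q$;
\item $\Box\bigl(k_\iota\wedge\delta\wedge(t_O\imp\bigwedge\bar q)\imp t_{G'}\bigr)\imp m$, for all tasks $\iota$.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:sound}
If $A_\fS\notin\IK+L$, then $\fS$ has a solution. If $A_\fS$ fails on a finite frame for $\IK+L$, then $\fS$ has a solution that consists of the plain formulas true throughout some finite model.
\end{lemma}

\begin{proof}
Work in the canonical model of $\IK+L$ or in the finite countermodel. All instances of $L$ hold everywhere. Choose a $\le$-maximal world $r$ at which $H$ holds and $m$ fails, using Zorn's lemma in the first case. Let $\Theta_i$ be the set of plain $\xi(\bar p)$ with $r\Vdash s_i\imp\xi$. By (H1), $\varphi\in\Theta_1$ and $\psi\notin\Theta_1$. We show that
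\[
\chi(\sigma)\in\Theta_i\quad\text{implies}\quad\chi(\tau)\in\Theta_j
\]
for every task $\iota=(i,j,\sigma,\tau)$ and every plain $\chi$. In particular $\Theta_2\subseteq\Theta_1$, so $\Theta_1$ is the required solution.

Suppose that $\chi(\sigma)\in\Theta_i$ and $\chi(\tau)\notin\Theta_j$, and put $\zeta=\chi(\bar q)$. By (H1), above $r$ the formula $\zeta^\iota$ is equivalent to $\chi(\sigma)$ where $s_i$ holds and to $\chi(\tau)$ where $m_j$ holds, and it is true where $m_1\wedge m_2$ holds. So $(t_S\imp\zeta)^\iota$ holds where $m_i$ holds, while $t_S^\iota$ holds where $m_j$ holds. Moreover $(t_S\imp\zeta)^\iota$ fails at $r$, and $m$ holds at all worlds strictly above $r$. Hence $r$ satisfies the $\iota$-instances of
\begin{equation}\label{eq:cover}
t_M\imp t_S\vee(t_S\imp\zeta)\qquad\text{and}\qquad(t_S\imp\zeta)\imp t_M.
\end{equation}

By (H3) and $(\mathsf{bc})$ there are $r'\ge r$ and $r'Rv$ such that $k_\iota$, $\delta$ and $t_O\imp\bigwedge\bar q$ hold at $v$, and $t_{G'}$ fails. So there is a p-morphism $\pi\colon\up v\to G$ that sends $v$ to the root. Then $t_M$ fails at $v$, so $m$ fails at $r'$ by (H2). By maximality, $r'$ and $r$ satisfy the same formulas. By $(\mathsf{fc})$, $(\mathsf{bc})$ and (H2), the relation $R$ restricts to a bisimulation between $\up r'$ and $\up v$ that matches each $a^\iota$ with $a$. Therefore~\eqref{eq:cover} holds at $v$. So does $t_O\imp\zeta$.

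Define $\rho\colon\up v\to F$ as follows. If $\pi(w)=e$ and $w\nVdash\zeta$, let $\rho(w)=g$. For all other $w$ with $\pi(w)\in\{e^+,e\}$, let $\rho(w)=h$. In the remaining cases let $\rho(w)=\pi(w)$. We check that $y\in\rho[\up w]$ iff $\rho(w)\le y$.
\begin{itemize}
\item Let $y\ne g$. Then $y\in\rho[\up w]$ iff $y\in\pi[\up w]$, since every world sent by $\pi$ to $e^+$ or $e$ lies below one sent to $h$. This holds iff $\pi(w)\le y$, and thus iff $\rho(w)\le y$, since $g\le y$ iff $h\le y$.
\item Let $y=g$. As $t_O\imp\zeta$ holds, $\rho$ sends to $g$ exactly the worlds where $t_S$ holds and $\zeta$ fails. So $g\in\rho[\up w]$ iff $w\nVdash t_S\imp\zeta$. If $\pi(w)\in D$, this is the case by the second formula of~\eqref{eq:cover}, and also $\rho(w)<g$. If $\pi(w)\notin D$, then by the first formula it is the case iff $\rho(w)=g$, that is, iff $\rho(w)\le g$.
\end{itemize}
So $\rho$ is a p-morphism onto $F$. By Lemma~\ref{lem:simple}, the preimage of each upset of $F$ is defined in $\up v$ by a formula. A refutation of $L$ on $F$ thus gives an instance of $L$ that fails at $v$, a contradiction.
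\end{proof}

\begin{lemma}\label{lem:model}
If $\fS$ is solved on a block $E$ that fits, then $A_\fS\notin\ISf+L$.
\end{lemma}

\begin{proof}
On $U=U(E)$, let $m_i$ hold on $E_i^+$ and $s_i$ on $E_i$. Evaluate $\bar p$ on both copies as in $E$, with $e^+$ treated like $e$. No atom holds at $r$. Then (H1) holds at $r$, and $m$ fails there.

For each task $\iota=(i,j,\sigma,\tau)$, take a copy $V_\iota$ of $F[E]$. Let $\pi\colon V_\iota\to G$ be the p-morphism that collapses $E\setminus\{h\}$ to $e$. Let $k_\iota$ hold on $V_\iota$, and $t_X$ on $\pi^{-1}X$. Let $q_l$ hold on $\pi^{-1}O$ and at the points of $E$ that satisfy $\sigma_l$. Atoms are false unless specified. Let $Z_\iota\subseteq U\times V_\iota$ relate
\begin{itemize}[noitemsep]
\item $r$ to all points of $D$;
\item $e_i^+$ to all points of $\pi^{-1}(M\setminus S)$;
\item each point of $E_i$ to the same point of $E$, and the top also to all points of $\pi^{-1}O$;
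\item $E_j$ to $E$ by a bisimulation from $E^\tau$ to $E^\sigma$ that links the roots, and $e_j^+$ to $e$.
\end{itemize}
Related points agree on $a^\iota$ and $a$, for all $a$ among $t_M,t_S,\bar q$.

The relation $Z_\iota$ is a bisimulation. For the first kind of pair, every point on either side has a partner, and each point of $D$ lies below all of $E^+$. For the second, each point of $\pi^{-1}(M\setminus S)$ lies below all of $E$, and every point of the upset $\pi^{-1}M$ has a partner in $E_i^+$. For the last two kinds, a move out of $E$ or inside $\pi^{-1}O$ ends in $\pi^{-1}O$ and is answered by the top of $U$.

Take the disjoint union of $U$ and all $V_\iota$, and let $R$ be the union of the identity and all $Z_\iota$. This is an $\ISf$-frame, and its order validates $L$ because $E$ fits. The agreement above gives (H2) at $r$. The box in (H3) fails at $r$, as the root of $V_\iota$ shows, and $m$ holds elsewhere in $U$. So $H$ holds and $A_\fS$ fails at $r$.
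\end{proof}

\subsection{Ladders}

Encoding machines with Rieger--Nishimura ladders goes back to Shehtman and Chagrov; see~\cite[Chapter~16]{CZ}. We need an encoding of bounded width and branching.

The \defn{ladder} is the poset $u_0,u_1,\dots$ with $u_n<u_l$ iff $n\ge l+2$. For atoms $\alpha_0,\alpha_1,\alpha_2$, define
\begin{equation}\label{eq:rec}
\alpha_{n+3}\;=\;\alpha_{n+2}\imp\alpha_{n+1}\vee\alpha_n.
\end{equation}
Substituting $(\alpha_k,\alpha_{k+1},\alpha_{k+2})$ for the atoms turns $\alpha_n$ into $\alpha_{n+k}$. For $n\ge1$ we have $\alpha_n\vdash\alpha_{n+2}$ and $\alpha_n\vdash\alpha_{n+3}$.

\begin{lemma}\label{lem:ladder}
Let a model contain the ladder as a subposet. Suppose that, for every point $w$, the set of ladder points in $\up w$ is empty, is the whole ladder, or has a least element. If $\alpha_n$ fails exactly on $\down u_n$ for $n\le2$, then this is so for all $n$.
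\end{lemma}

\begin{proof}
The only ladder point in $(\down u_n\cap\down u_{n+1})\setminus\down u_{n+2}$ is $u_{n+3}$. By the assumption, every other point of this set lies below $u_{n+3}$. The claim follows by induction.
\end{proof}

Let $E_0$ be the ladder with a top and a root added. It has width $2$.

\begin{lemma}\label{lem:nofmp}
If $E_0$ fits a bottleneck for $L$, then no modal logic between $\IK+L$ and $\ISf+L$ has the finite model property.
\end{lemma}

\begin{proof}
Let $\fS$ have $\varphi=\alpha_0\imp\alpha_0$, $\psi=\alpha_0$, and the single pair $\sigma=(\alpha_1,\alpha_2,\alpha_3)$, $\tau=(\alpha_0,\alpha_1,\alpha_2)$. Give $E_0$ the valuation of Lemma~\ref{lem:ladder}. The map that sends $u_{n+1}$ to $u_n$ and $u_0$ to the top, and fixes the top and the root, is a p-morphism $E_0^\sigma\to E_0^\tau$. So $A_\fS\notin\ISf+L$ by Lemma~\ref{lem:model}.

In a finite model, the truth sets of the $\alpha_n$ are eventually constant, because $\alpha_n\vdash\alpha_l$ for $l\ge n+2\ge3$. By~\eqref{eq:rec}, some $\alpha_n$ then holds everywhere. But a solution that contains $\alpha_{n+1}$ also contains $\alpha_n$, so no solution contains any $\alpha_n$. By Lemma~\ref{lem:sound}, $A_\fS$ is valid on all finite frames for $\IK+L$.
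\end{proof}

\subsection{Machines}

We use the arithmetic coding of Minsky and Conway~\cite{Minsky,Conway}. Fix a deterministic two-counter machine for which it is undecidable whether a given configuration leads to the halting state with empty counters. Number its states by odd numbers $s\le K-3$, where $K$ is even. Code the configuration $(s,i,j)$ by $2^i3^jK+s$, and let $z$ be the code of the final configuration.

A \defn{rule} $(a,b,c,d)$ sends $ka+b$ to $kc+d$, for all $k\ge0$. Consider the counter coded by $\ell\in\{2,3\}$. An increment from $s$ to $s'$ becomes the rule $(K,s,\ell K,s')$. A decrement from $s$ to $s'$, with a jump to $s''$ on zero, becomes $(\ell K,s,K,s')$ together with $(\ell K,iK+s,\ell K,iK+s'')$ for $0<i<\ell$. The rules send the code of a configuration exactly to the code of the next one. In every rule, $a,c$ are even, $b,d$ are odd, $b+1<a$, and $d<c$. Let $N$ be the number of rules.

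Call a block \defn{thin} if it has no infinite ascending chain, its width is at most $6N$, and the strict successors of each point form a union of at most two downward directed sets. The block $E_0$ is thin.

\begin{lemma}\label{lem:machine}
From a code $n$ one can compute a system that has no solution if $n$ leads to $z$, and is solved on a thin block otherwise.
\end{lemma}

\begin{proof}
\emph{The system.} Each rule $(a,b,c,d)$ gets its own eight atoms $\alpha_0,\alpha_1,\alpha_2,\beta_0,\beta_1,\beta_2,x,y$. Define further $\alpha_i$ and $\beta_i$ by~\eqref{eq:rec}, and put
\[
\mu_i=\alpha_{2i+2}\imp\alpha_{2i}\vee x,\qquad \mu'_j=\beta_{2j+2}\imp\beta_{2j}\vee x,
\]
\[
\eta_{i,j}=(\alpha_{2i+2}\imp\alpha_{2i}\vee\beta_{2j+2}\vee y)\wedge(\alpha_{2i+2}\wedge\beta_{2j}\imp\alpha_{2i}\vee y).
\]
Let $\varphi$ be the conjunction, over all rules, of $y\imp x$ and $\eta_{b,d}$ and $\mu_z$. Let $\psi$ be the formula $\mu_n$ of the first rule. There are two kinds of pairs:
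\begin{enumerate}[(1)]
\item all pairs among the $2N$ tuples $(\alpha_0,\alpha_1,\alpha_2,x)$ and $(\beta_0,\beta_1,\beta_2,x)$;
\item for each rule, the pair $\sigma=(\alpha_0,\alpha_1,\alpha_2,\beta_0,\beta_1,\beta_2,y)$ and
\[
\tau=(\alpha_{2a},\alpha_{2a+1},\alpha_{2a+2},\beta_{2c},\beta_{2c+1},\beta_{2c+2},\,y\vee\alpha_{2a}).
\]
\end{enumerate}

\emph{Suppose that $n$ leads to $z$,} and let $\Theta$ be a solution. By the pairs (1), the sets $\{i\mid\mu_i\in\Theta\}$ and $\{j\mid\mu'_j\in\Theta\}$ of all rules are one and the same set $I$. We have $z\in I$ and $n\notin I$.

Fix a rule, and let $i=ka+b$ and $j=kc+d$. Applying the pair (2) to $\eta_{i,j}$ gives $\eta_{i+a,j+c}$ with additional disjuncts $\alpha_{2a}$. These can be dropped, since $\alpha_{2a}\vdash\alpha_{2i+2a}$. By induction on $k$, we get $\eta_{i,j}\in\Theta$. A case distinction shows that
\[
\eta_{i,j}\wedge(y\imp x)\wedge\mu'_j\vdash\mu_i.
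\]
So $j\in I$ implies $i\in I$. Going backwards along the run gives $n\in I$, a contradiction.

\emph{Suppose that $n$ does not lead to $z$.} Let $J$ consist of all even numbers and the codes on the run from $n$. It is closed under the rules, and $z\notin J$.

For a rule $(a,b,c,d)$, let $P\subseteq\mathbb N^2$ be the path of unit steps that runs in straight segments through
\[
(0,0),\quad(b-1,0),\quad(b-1,d),\quad(b+1,d),\quad(b+1,c),\quad(a,c)
\]
and then repeats with period $(a,c)$. Its only point with first coordinate $ka+b$ is $(ka+b,kc+d)$. Every other first coordinate occurs with an even second coordinate, and every second coordinate occurs with an even first coordinate. Hence
\begin{equation}\label{eq:proj}
\text{both projections of }P\cap J^2\text{ are equal to }J.
\end{equation}
Since $b+1<a$, the points of $P$ with first coordinate at least $a$ form $P+(a,c)$.

The \emph{component} of the rule has two ladders $(u_i)$ and $(v_j)$, points $y_{ij}$ for $(i,j)\in P$, and points $x_{ij}$ for $(i,j)\in P\cap J^2$. Its order is generated by the ladder orders, by
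\[
x_{ij}<y_{ij},\qquad y_{ij}<u_{2i},\qquad y_{ij}<v_{2j},
\]
and by $x_{ij}<x_{i'j'}$ and $y_{ij}<y_{i'j'}$ whenever $(i,j)$ comes after $(i',j')$ on $P$. Let $E$ be the disjoint union of the $N$ components, together with a top and a chain $f_1>\dots>f_N$, where $f_l$ lies below the whole $l$-th component.

The block $E$ is thin. It has no infinite ascending chain. Each component is covered by six chains, and the remaining points can be added to these. Each component is downward directed, which gives the branching condition at $f_l$. Every other point has finitely many successors, of which at most two are immediate. For $y_{ij}$ this is because $P$ moves by unit steps.

Let the eight atoms of a rule fail exactly on the downsets of the points $u_0,u_1,u_2,v_0,v_1,v_2,x_{00},y_{00}$ of its component, respectively. Lemma~\ref{lem:ladder} applies to each ladder. So $\mu_i$ fails at the root iff some $x_{ij}$ exists, which by~\eqref{eq:proj} means $i\in J$. The only points where $\alpha_{2b+2}$ holds and $\alpha_{2b}\vee y$ fails are $y_{bd}$ and, if it exists, $x_{bd}$. There $\beta_{2d+2}$ holds and $\beta_{2d}$ fails. Thus $\varphi$ holds and $\psi$ fails at the root.

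For the pairs (1), let $B$ consist of $E_0$ and points $x_i$ for $i\in J$ above its root, with $x_i<u_{2i}$ and with $x_i<x_{i'}$ for $i>i'$. Let its four atoms fail exactly on the downsets of $u_0,u_1,u_2,x_0$. Take the tuple $\sigma=(\alpha_0,\alpha_1,\alpha_2,x)$ of the $l$-th rule. On that component, map
\[
u_i\mapsto u_i,\qquad y_{ij}\mapsto u_{2i},\qquad x_{ij}\mapsto x_i.
\]
Map $f_l,\dots,f_N$ to the root and all other points to the top. By~\eqref{eq:proj}, this is a p-morphism of $E^\sigma$ onto $B$. The second projection does the same for $(\beta_0,\beta_1,\beta_2,x)$. So the roots of all these $2N$ models are bisimilar.

For the pair (2) of the $l$-th rule, let $B'$ be its component without the $x_{ij}$, with a top and a root added, and with the valuation given by $\sigma$. Map $x_{ij}$ to $y_{ij}$, fix the rest of the component, and treat the points outside it as before. This is a p-morphism of $E^\sigma$ onto $B'$. Compose it with the map of $B'$ to itself that fixes the top and the root and sends
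\[
u_i\mapsto u_{i-2a},\qquad v_j\mapsto v_{j-2c},\qquad
y_{ij}\mapsto\begin{cases}y_{i-a,\,j-c}&\text{if }i\ge a,\\ v_{2j-2c}&\text{if }i<a,\end{cases}
\]
where a ladder point with a negative index means the top. By the periodicity of $P$, the composite is a p-morphism of $E^\tau$ onto $B'$. So the roots of $E^\sigma$ and $E^\tau$ are bisimilar.
\end{proof}

\begin{theorem}\label{thm:crit}
If $L$ has a bottleneck that all thin blocks fit, then every modal logic between $\IK+L$ and $\ISf+L$ is undecidable and lacks the finite model property.
\end{theorem}

\begin{proof}
Let $\fS$ be the system of Lemma~\ref{lem:machine}. If $n$ leads to $z$, then $A_\fS\in\IK+L$ by Lemma~\ref{lem:sound}. Otherwise $A_\fS\notin\ISf+L$ by Lemma~\ref{lem:model}. The second claim is Lemma~\ref{lem:nofmp}.
\end{proof}

\subsection{Three Standard Families}

The Kreisel--Putnam logic and the logics of branching and of width at most $n$ are
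\begin{align*}
\KP&=\IPC+(\neg p\imp q\vee q')\imp(\neg p\imp q)\vee(\neg p\imp q'),\\
\BB_n&=\IPC+\bigwedge_{i=0}^n\Bigl(\bigl(p_i\imp\bigvee_{j\ne i}p_j\bigr)\imp\bigvee_{j\ne i}p_j\Bigr)\imp\bigvee_{i=0}^np_i,\\
\BW_n&=\IPC+\bigvee_{i=0}^n\bigl(p_i\imp\bigvee_{j\ne i}p_j\bigr).
\end{align*}
All of them are decidable and have the finite model property~\cite{CZ}.

\begin{theorem}\label{thm:neg}
Let $L$ be $\KP$, or $\BB_n$ with $n\ge2$, or $\BW_n$ with $n\ge12N$. Then every modal logic between $\IK+L$ and $\ISf+L$ is undecidable and lacks the finite model property. For $L=\BW_n$, the finite model property fails already for all $n\ge4$.
\end{theorem}

\begin{proof}
For $\KP$, let $F$ have a root below three incomparable points $g,g',w$, and a point $h$ above $g$ and $g'$ only. The axiom fails when $p,q,q'$ hold on $\{w\},\up g,\up g'$. In $U(E)$ and in $F[E]$, for every point $x$ and every valuation, the points of $\up x$ that satisfy $\neg p$ form an empty set or have a least element. So both posets validate $\KP$, and all blocks fit.

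For $\BB_n$ and $\BW_n$, let $F$ have a root, a top $h$, and $n+1$ incomparable points in between, one of which is $g$. Both axioms fail when $p_i$ holds on the upset of the $i$-th middle point. The poset $F[E]$ is a root below $n$ incomparable points below $E^+$.

Posets of width at most $n$ validate $\BW_n$. So for $\BW_n$ every block of width at most $n/2$ fits. This covers the thin blocks if $n\ge12N$, and $E_0$ if $n\ge4$.

Now let $E$ be thin. Then $U(E)$ and $F[E]$ have no infinite ascending chain, and the strict successors of each point form a union of at most $n$ downward directed sets. Suppose that the axiom of $\BB_n$ fails, and take a maximal point $x$ where its antecedent holds and its consequent fails. For each $i$ there is $x_i>x$ where $p_i$ is the only true atom. Two of these $n+1$ points have a common lower bound $x'>x$. By maximality, some $p_k$ holds at $x'$, hence at both points. This is a contradiction, so $E$ fits.

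Theorem~\ref{thm:crit} and Lemma~\ref{lem:nofmp} give the result.
\end{proof}

\section{The case of axioms in one atom}\label{sec:one}

Sobolev~\cite{Sobolev} proved that every intermediate logic axiomatised by a formula in one atom has the finite model property. Very few of these logics pass it on to $\ISf$ and $\IKf$.

\begin{theorem}\label{thm:one}
Let $L$ be an intermediate logic axiomatised by a formula in one atom, and let $\Lambda$ be $\ISf$ or $\IKf$. The following are equivalent:
\begin{enumerate}[(i),noitemsep]
\item $\Lambda+L$ is decidable;
\item $\Lambda+L$ has the finite model property;
\item $L$ is locally principal;
\item $L$ is $\IPC$, Scott's logic, $\IPC+\neg\neg p\vee(\neg\neg p\imp p)$, $\KC$, or classical logic.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\nu_k$ be $\alpha_k$ with $\neg p$, $\neg\neg p$ and $\neg\neg p\imp p$ in place of $\alpha_0,\alpha_1,\alpha_2$. On the ladder with $p$ true at $u_0$ only, $\nu_k$ fails exactly on $\down u_k$. By the Rieger--Nishimura theorem~\cite{Nishimura,CZ}, formulas in $p$ that hold at the same points of this model are equivalent in $\IPC$. Every nonempty downset of the ladder is $\down u_k$ or $\down u_k\cup\down u_{k+1}$. So $L$ is $\IPC$, or it is axiomatised by $\nu_k$ or $\nu_k\wedge\nu_{k+1}$ for some $k$. Consistency gives $k\ge2$.

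For $k=2$, both axioms give classical logic, with axiom $\neg\neg p\imp p$. For $k=3$, both give $\KC$: the formula $\nu_3\wedge\nu_4$ is equivalent to $\neg p\vee\neg\neg p$, and so is $\nu_3(\neg p)$. For $k=4$, the two axioms are equivalent, respectively, to
\[
\bigl((\neg\neg p\imp p)\imp\neg p\vee\neg\neg p\bigr)\imp\neg p\vee\neg\neg p
\qquad\text{and}\qquad\neg\neg p\vee(\neg\neg p\imp p).
\]
The first is a form of Scott's axiom. Proposition~\ref{prop:ex}(b) applies in all these cases, so (iv) implies (iii). By Theorem~\ref{thm:transfer}, (iii) implies (i) and (ii).

It remains to refute (i) and (ii) for $k\ge5$. The poset $F=\up u_k$, with $g=u_2$ and $h=u_0$, is a bottleneck for $L$. We show that every block $E$ fits. It suffices to show that, under any valuation of $p$, each point of $U(E)$ and $F[E]$ is bisimilar to one of $u_0,\dots,u_4$, since $\nu_k$ and $\nu_{k+1}$ hold there.

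In both posets, every point lies below a maximal point. If all maximal points above $x$ agree on $p$, then $x$ is bisimilar to $u_0$, $u_1$ or $u_2$. The only case left is that of the points $u_i$ of $F[E]$ with $i\ge3$, when the two maximal points $h$ and $u_1$ disagree on $p$. Each such $u_i$ refutes $p$ and lies below all of $E^+\cup\{u_1\}$. If some point of $E^+$ is bisimilar to $u_2$, then all these $u_i$ are bisimilar to the point $u_4$ of the ladder model. Otherwise they are all bisimilar to $u_3$. Theorem~\ref{thm:crit} now applies.
\end{proof}

\section{Conclusions}

We have shown that the propositional relations among finitely many formulas of $\ISf$ or $\IKf$ are captured by one computable formula of $\IPC$. Over an intermediate base, such formulas exist exactly when the base is locally principal, and the finite model property then follows. Decidability and the finite model property of the base alone guarantee neither property for the modal logic.

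Some questions remain. We do not know whether, for every finitely axiomatisable $L$, decidability of $\ISf+L$ forces $L$ to be locally principal. Theorem~\ref{thm:one} proves this only for axioms in one atom. The bases $\BW_2$ and $\BW_3$ are natural test cases, since they have no room for two ladders side by side. Decidability over $\BW_n$ for $4\le n<12N$ is also left open, and we have not tried to minimise $N$. Finally, our proof gives no explicit bound on the size of a presentation.

\end{document}
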